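\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\title{Giant prime knots in dense cubic lattice polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-avoiding polygon $\gamma$ in an $n\times n\times n$ cube of the cubic lattice is in the \emph{dense phase} if it is drawn with probability proportional to $x^{|\gamma|}$, where $x$ exceeds the critical fugacity. Compact ring polymers are expected to be knotted in a delocalized way, with a number of crossings that grows as the $4/3$ power of the length. We prove that throughout the dense phase the knot type of $\gamma$ has, with high probability, crossing number of order $|\gamma|^{4/3}$, and that a single prime factor already needs this many crossings.
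\end{abstract}

\section{Introduction}

\subparagraph{Dense lattice polygons.}
A \emph{polygon} is a cycle $\gamma$ in the nearest-neighbor graph $\Z^3$. We regard it as a knot and write $|\gamma|$ for its length. For even $\ell$, there are $\mu^{\ell+o(\ell)}$ polygons of length $\ell$ up to translation, where $\mu$ is the connective constant~\cite{ham}. Fix $x>0$ and draw a polygon in $\Lambda_n=\{1,\dots,n\}^3$ with probability proportional to $x^{|\gamma|}$. This is the standard lattice model of a ring polymer in a cavity. The range $x>1/\mu$ is its \emph{dense phase}. Duminil-Copin, Kozma and Yadin~\cite{dky} proved that self-avoiding walks are space-filling in this range.

How knotted is such a polygon? Long unconfined polygons are knotted with high probability~\cite{sw,pip}, and their crossing number is at least linear in the length~\cite{ssw}. The proofs use Kesten's pattern theorem~\cite{kes} to find many tight knots of bounded size. An argument of this kind sees only small summands and cannot go beyond a linear bound.

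\subparagraph{Non-local knotting.}
A different picture is expected for compact polygons. Simulations indicate that their knots are \emph{delocalized}, that is, spread over a positive fraction of the chain~\cite{mosz05,mosz07,tom}, and that non-local knotting dominates; see the discussion in~\cite{beiss}. The mean number of crossings in a projection of a compact polygon of length $N$ is expected to grow as $N^{4/3}$~\cite{mosz05}. Every polygon of length $N$ has crossing number $O(N^{4/3})$~\cite{de,bs}, and this order is attained by carefully packed torus knots~\cite{cks}. We are not aware of an earlier superlinear lower bound on the crossing number of a random polygon on the cubic lattice.

We show that a typical dense polygon is as knotted as its length permits. The \emph{tree-width} of a knot diagram is that of its underlying plane graph.

\begin{theorem}\label{t:main}
For every $x>1/\mu$ there is $c>0$ such that, for all large $n$, the random polygon $\gamma$ in $\Lambda_n$ has the following properties with probability at least $1-e^{-cn^2}$.
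\begin{enumerate}
\item[(i)] Its length is at least $cn^3$.
\item[(ii)] Every diagram of its knot type has tree-width at least $cn^2$.
\item[(iii)] Its crossing number is between $cn^4$ and $n^4/c$.
\item[(iv)] One of its prime factors has crossing number at least $cn^4$.
\end{enumerate}
\end{theorem}

Thus the $4/3$ law holds even after minimizing over all diagrams. The factor in (iv) is delocalized in a strong sense. The crossing number of a knot is at least $1/152$ times that of any of its summands~\cite{lac}. By the upper bound above, every lattice polygon having this factor as a summand therefore has length $\Omega(|\gamma|)$.

The theorem concerns the ensemble in which the length and the knot type are both free. We claim nothing about polygons conditioned on a fixed knot type (as in~\cite{mosz07,jot}), about collapse caused by attraction, or about the Hamiltonian limit $x=\infty$.

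Several ideas in the proof come from earlier work. We exclude large holes by the filling argument of~\cite{dky}. The principle that sparse random connections make a space-filling graph robustly connected appears, for independent percolation, in the work of Benjamini and Tassion~\cite{bt}. Turning a diagram of small tree-width into surfaces with few punctures is the approach of de Mesmay, Purcell, Schleimer and Sedgwick~\cite{mpss}.

\section{Sketch of the proof}

\subparagraph{Clasps.}
We fix a finite pattern, the \emph{clasp}, in which two strands are tied together. Contracting each clasp of $\gamma$ to a point gives a graph $G$. We will show that $G$ cannot be cut into two large parts by $o(n^2)$ edges. On the other hand, a diagram of tree-width $w$ provides a surface that cuts the knot in a balanced way at $O(w)$ points. Such a surface can be moved off all but $O(w)$ clasps, and so it provides a small cut of $G$.

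\subparagraph{Two colors.}
A cut of $G$ colors $\gamma$ red and blue so that every clasp has a single color. Since $\gamma$ fills the cube, the two colors come close to each other in at least $\Omega(n^2)$ places. In many of them we can insert a clasp with one red and one blue strand. Thus it is exponentially unlikely that no such clasp is present. This beats the number of ways to choose the few edges where the color changes.

\subparagraph{Making room.}
The insertion has to keep a single polygon and respect the colors, although the surroundings may be fully packed. We do it inside an octahedron that one color barely touches. We first release one strand of that color. Then we close up the strands of the other color, layer by layer, until only a bounded number remain.

\section{Full construction}

\subparagraph{The tangle.}
We use the following case of a theorem of Myers~\cite[Theorem~1.1]{mye}. Let $M$ be a compact connected orientable $3$-manifold. Consider a nonempty proper compact $1$-manifold in $M$ that meets each sphere in $\partial M$ at least twice. Then it is homotopic, relative to its endpoints, to one whose exterior is irreducible, has incompressible boundary, and contains only boundary-parallel proper incompressible annuli.

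Write $S^3$ as the union of a trefoil exterior $H$ and a solid torus. Remove a small open ball from the solid torus, obtaining $M$. Then $B=M\cup H$ is a ball. Take two disjoint arcs in $M$ with endpoints on $\partial B$, representing $1$ and $0$ in $H_1(M,\partial B)\cong\Z$, and apply Myers's theorem to them. Let $T$ be the resulting two-string tangle in $B$. Its exterior is $E=E_0\cup H$, where $E_0$ is the exterior of the arcs in $M$. It has three properties.
\begin{enumerate}
\item[(T1)] $\partial E$ is incompressible in $E$.
\item[(T2)] Every proper incompressible annulus in $E$ is boundary-parallel.
\item[(T3)] If a knot $K$ meets a ball in a copy of $T$, then the meridian of the trefoil on $\partial H$ has odd linking number with $K$.
\end{enumerate}
Indeed, $\partial H$ is incompressible on both sides, which gives (T1). For (T2), let the annulus meet $\partial H$ minimally. If it still met $\partial H$, it would contain an incompressible annulus joining two different boundary components of $E_0$, which is impossible. So it lies in $E_0$. Property (T3) follows from the choice of the homology classes.

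\subparagraph{The clasp.}
For a large integer $g$, choose two disjoint lattice paths $\alpha,\alpha'$ that cross the cube $[-g,g]^3$ from left to right, and two disjoint balls $B,B'$ in its interior, as follows. Each ball meets $\alpha\cup\alpha'$ in a copy of $T$. The path $\alpha$ visits $B',B,B'$ in this order, and $\alpha'$ visits $B$. Prolong both paths by straight segments to the boundary of $[-4g,4g]^3$. A polygon has a \emph{clasp} at $u$ if its part in $u+[-4g,4g]^3$ is the translate of this pattern. The \emph{core} of the clasp is $u+[-g,g]^3$.

Distinct clasps have disjoint cores. Otherwise each core would lie in the interior of the other's large cube. The two cores would then contain the same nonempty finite set of bends, and this set would be invariant under a nonzero translation.

\subparagraph{Rewiring an octahedron.}
Let $O_R=\{v\in\Z^3:\|v\|_1\le R\}$ and $S_R=O_R\setminus O_{R-1}$. No edge has both endpoints in $S_R$. To \emph{rewire in $O_R$} means to add or delete only edges with an endpoint in $O_{R-1}$. A \emph{coloring} makes each vertex of a polygon red or blue. An edge is \emph{mixed} if its endpoints have different colors. We need two kinds of rewiring, which we will also use in translates of $O_R$.

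\begin{lemma}\label{l:one}
For every $h$, the following holds for all large $R$. Consider a nonempty family of disjoint polygons, each meeting $O_{R-1}$ and none contained in $O_R$. Their union can be rewired in $O_R$ into a single polygon avoiding $O_h$.
\end{lemma}

\begin{lemma}\label{l:two}
There is $R_0$ such that the following holds for $R\ge R_0$. Let $\gamma$ be a colored polygon with no mixed edge meeting $O_R$. Assume that both colors occur in $O_{R-1}$, and at most one occurs in $O_{R-2}$. Then $\gamma$ can be rewired in $O_R$ into a colored polygon having a clasp at the origin with one strand of each color. The mixed edges, and the colors of the remaining vertices outside $O_{R-1}$, do not change.
\end{lemma}

\subparagraph{Preliminaries for both proofs.}
A \emph{partial polygon} is a nonempty family of disjoint colored lattice paths of positive length, subject to two conditions. First, either none or exactly two of their ends are blue. We regard the blue ends as joined by a virtual edge. Second, together with this edge the family forms a union of paths or a single cycle. Two red ends are \emph{mates} if they are ends of the same path of this union.

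We use two moves. We may \emph{extend} an end to an unused neighbor, and we may \emph{merge} two red ends that are not mates at an unused common neighbor. The new vertex inherits the color. Both moves give a partial polygon, and they never eliminate all red ends.

The \emph{level} of a point of $\Z_{\ge0}^3$ is the sum of its coordinates.

\begin{lemma}\label{l:triangle}
Consider a set of ends on level $s\ge15$ of $\Z_{\ge0}^3$ whose neighbors on level $s-1$ are unused. Then each of these ends can be extended to, or merged with another of them at, a vertex on level $s-1$.
\end{lemma}

\begin{proof}
A \emph{chain} is a path $v_0,u_1,v_1,\dots,u_l,v_l$ with the $v_i$ on level $s$ and the $u_i$ on level $s-1$, such that some three consecutive $v_i$ include no blue end. We can deal with the ends on a chain using only the chain. If some $v_i$ is not one of our ends, extend all ends one step towards $v_i$. Otherwise there are three consecutive red ends. The middle one is the mate of at most one of the other two, so we can merge two ends at some $u_i$. Extend the other ends one step towards $u_i$.

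It remains to cover level $s$ by disjoint chains. The three sets of points on this level with a given coordinate at least $s-7$ are disjoint. So we may assume that the set for the first coordinate contains no blue end. Label the vertices of both levels by their last two coordinates $yz$, with brackets on level $s-1$. Then $[yz]$ is adjacent to $yz$, $(y+1)z$ and $y(z+1)$. The vertices of level $s$ with $y+z\le4$ are covered by
\begin{gather*}
00,[00],10,[10],20;\qquad 01,[01],02,[02],03;\qquad 11,[11],21,[20],30;\\
12,[12],13,[03],04;\qquad 40,[30],31,[21],22.
\end{gather*}
For $5\le t\le s$, the $t+1$ vertices with $y+z=t$ and the $t$ bracketed vertices with $y+z=t-1$ form a path. It is a chain, because it has no blue end if $t\le7$, and it has at least nine vertices on level $s$ if $t\ge8$.
\end{proof}

\begin{lemma}\label{l:funnel}
For every $h$, the following holds for all large $r$. A partial polygon with all ends in $S_r$ and no vertex in $O_{r-1}$ can be completed to a polygon by monochromatic paths with inner vertices in $O_{r-1}$. We may require any one of the following:
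\begin{itemize}
\item the polygon avoids $O_h$;
\item it visits the origin in blue, if there are blue ends;
\item it has a clasp at the origin with one strand of each color, if there are ends of both colors.
\end{itemize}
\end{lemma}

\begin{proof}
Split $\Z^3$ into eight orthants, according to whether each coordinate is $\ge0$ or $\le-1$. Identify each with $\Z_{\ge0}^3$. The ends in one orthant have a common level, which is at least $r-3$. Put $k=\lfloor(r-3)/3\rfloor$. Each end lies in one of the disjoint regions
\[
D_1=\{v_1\ge k\},\qquad D_2=\{v_1<k\le v_2\},\qquad D_3=\{v_1,v_2<k\le v_3\}.
\]
To the ends in $D_i$, apply Lemma~\ref{l:triangle} repeatedly in the translate $ke_i+\Z_{\ge0}^3$. The moves never increase a coordinate, so they stay in $D_i$. Finally there are at most $120$ ends in $D_i$. They lie on level $k+14$, within distance $14$ of $ke_i$, and all lower levels are unused. Extend them parallel to the $i$th axis until they reach the cube $[-k/3,k/3]^3$.

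We are left with a large empty cube, entered by six bundles of parallel strands near the centers of its faces. The bundles have bounded width. Spread them out by shifting the strands sideways one at a time, outermost first. When the strands are far enough apart, any given system of disjoint tame arcs continuing them can be approximated by disjoint lattice paths. Join the blue ends to each other, and join the red ends so that a single cycle results. Lead the arcs around $O_h$, or through the required pattern. There are only finitely many arrangements of the bundles and their mates, so one lower bound on $k$ suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:one}]
Color everything red. Delete the vertices in $O_{R-1}$ and then all isolated vertices. Apply Lemma~\ref{l:funnel} with $r=R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:two}]
By symmetry, blue does not occur in $O_{R-2}$. We will produce a partial polygon with two blue ends, with all ends in $S_{R-1}$, and with no vertex in $O_{R-2}$. If it has red ends, Lemma~\ref{l:funnel} finishes the proof. If it has none, then no red edge will have been changed. In that case we join the blue ends through the origin by Lemma~\ref{l:funnel}, and repeat the argument with the colors exchanged. The second time there are ends of both colors.

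Delete the vertices in $O_{R-2}$, the red vertices of $S_R$ with both edges going to $S_{R-1}$, and then all isolated vertices. If a blue vertex of $S_R$ has both edges going to $S_{R-1}$, delete it too and we are done. Assume there is no such vertex.

A \emph{terminal} is a vertex of $S_R$ with exactly one edge of $\gamma$ going to $S_{R-1}$. The other endpoint of this edge is its \emph{target}. A \emph{peak} is a blue vertex of $S_{R-1}$. Each peak is the common target of two blue terminals. It suffices to move one blue terminal to a new target of its own, reassigning red terminals by extensions and merges. The new target and the old peak will be the two blue ends, and their virtual edge preserves the blue connections of $\gamma$. Let $\nu\ge1$ be the number of peaks.

\emph{Case 1: $\nu>12R$.} Decreasing $|v_1|$ by one is injective on the vertices of $S_R$ with $|v_1|\ge2$. Hence every $W\subseteq S_R$ has at least $|W|-12R$ neighbors in $S_{R-1}$. For a set $Y$ of red terminals, let $\Gamma(Y)$ be the set of its neighbors in $S_{R-1}$ that are not peaks. Let $Y_0$ be an inclusion-maximal maximizer of $|Y|-|\Gamma(Y)|$. In particular, $|Y_0|\ge|\Gamma(Y_0)|$.

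The union of $Y_0$ with the $2\nu$ blue terminals has more than $|\Gamma(Y_0)|+\nu$ neighbors in $S_{R-1}$. So some blue terminal $b$ has a neighbor $u\in S_{R-1}\setminus\Gamma(Y_0)$ that is not a peak. By maximality, each nonempty set $Y$ of red terminals disjoint from $Y_0$ satisfies $|\Gamma(Y)\setminus\Gamma(Y_0)|\ge|Y|+1$. By Hall's theorem, the red terminals outside $Y_0$ can be given distinct targets avoiding the peaks, $\Gamma(Y_0)$ and $u$. We keep the targets of $Y_0$ and move $b$ to $u$.

\emph{Case 2: $\nu\le12R$.} For a point $p$ with positive coordinates, let $\Delta(p)$ consist of the vertices of $S_R\cup S_{R-1}$ that are coordinatewise at least $p$. Call this \emph{triangle} \emph{free} if it contains no peak and $R-\|p\|_1\ge15$. We define triangles on the other seven faces of the octahedron by reflection. For large $R$ every face has a free triangle, since it has $\Omega(R^2)$ disjoint triangles of the required size.

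We now define a set $\Delta$ and one or more \emph{rows}.
\begin{itemize}
\item Suppose that some peak has no zero coordinate, say it lies in $\Delta(1,1,1)$. Let $\Delta=\Delta(p)$ be a maximal free triangle of this face. We may assume $p_1\ge2$. The only row is $\Delta(p-e_1)\setminus\Delta(p)$. It contains a peak by maximality.
\item Otherwise let $\Delta$ be the union of $\Delta(1,1,1)$ and its seven reflections, all of which are free. The rows are the parts of $S_R\cup S_{R-1}$ in the twelve open quadrants of the coordinate planes.
\end{itemize}
Each row is a zigzag path with endpoints in $S_R$ and with at least $16$ vertices in $S_{R-1}$. Every neighbor in $S_R$ of one of these vertices lies in the row or in $\Delta$.

Detach all red terminals in $\Delta$ from their targets. This leaves $\Delta\cap S_{R-1}$ unused. If $\Delta$ contains a blue terminal, detach one such terminal as well, apply Lemma~\ref{l:triangle} to each triangle of $\Delta$, and we are done.

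Otherwise there is a path $b,u_1,w_1,u_2,w_2,u_3,w_3$ in a row, where $b$ is a blue terminal whose target is not $u_1$. Indeed, a peak in a row has both its terminals in that row, and we walk from it towards the farther endpoint. If no row contains a peak, then a peak lies on a coordinate axis, and one of its terminals is an endpoint of a row.

Let $j\le3$ be maximal such that $w_i$ is a terminal with target $u_i$ for all $1\le i\le j$. The vertex $u_1$ is not a peak, because $b$ would have to be one of its terminals. Inductively, $w_1,\dots,w_j$ are red, and $u_{j+1}$ is unused if $j<3$. Detach $w_1,\dots,w_j$ and move $b$ to $u_1$. If $j<3$, extend each detached $w_i$ to $u_{i+1}$. If $j=3$, treat $w_1,u_2,w_2,u_3,w_3$ as a chain in the proof of Lemma~\ref{l:triangle}. Finally, apply Lemma~\ref{l:triangle} to the red terminals in $\Delta$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

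We fix $x>1/\mu$. The \emph{weight} of a polygon is $x^{|\gamma|}$. Constants may depend on $x$, and $n$ is always large in terms of all constants.

\subsection{The clasps hold the polygon together}

A coloring of $\gamma$ is \emph{admissible} if the vertices in each clasp core have a single color. The aim of this subsection is the following lemma.

\begin{lemma}\label{l:cut}
For every $\beta>0$ there is $\varepsilon>0$ such that, with probability at least $1-e^{-\varepsilon n^2}$, every admissible coloring with at least $\beta n^3$ vertices of each color has more than $\varepsilon n^2$ mixed edges.
\end{lemma}

\subparagraph{Filling a cube.}
If two disjoint polygons contain opposite sides of a unit square, we can \emph{join} them by exchanging these sides for the other two. In the cube $\Lambda_L$, fix six \emph{ports}. These are edges near the centers of the faces, placed so that the facing ports of two adjacent cubes are opposite sides of a unit square.

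\begin{lemma}\label{l:fill}
There is $a>0$ such that, for large $L$, the polygons in $\Lambda_L$ containing all ports have total weight at least $e^{aL^3}$.
\end{lemma}

\begin{proof}
Translate each polygon of length $\ell$ so that the minimum of each coordinate is $1$. It has an edge in each of its two extreme planes $v_1=1$ and $v_1=t$. By symmetry, $t\ge2$ for at least half of the polygons. There are only polynomially many choices for $t$ and the two edges, and $x\mu>1$. So for some fixed $\ell$ there is a family of total weight at least $2$ with the same $t\ge2$ and the same two edges.

Fill the central cube of side about $L/2$ with lines of $t\times\ell\times\ell$ boxes parallel to the first axis. Put an arbitrary member of the family in each box, reflected in every second box of a line, and join consecutive polygons. Join the first polygon of each line to one fixed polygon of length $O(L^2)$ that runs outside the boxes and through the ports. There are $\Omega(L^3)$ boxes, and different choices give different results.
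\end{proof}

The polygons in $\Lambda_n$ of length less than $\rho n^3$ have total weight at most $n^3\sum_{\ell<\rho n^3}(6x)^\ell$. Hence, for some $\rho>0$, the event
\[
\mathcal G=\{|\gamma|\ge\rho n^3\}
\]
has probability at least $1-e^{-an^3/2}$. This proves part (i) of the theorem.

\subparagraph{Blocks.}
Cover $\Lambda_n$ by a cubical array of $m^3$ disjoint \emph{blocks} of side $L$, where $m=\lceil n/L\rceil$. Two blocks are \emph{adjacent} if their positions in the array differ by a unit vector, and \emph{$*$-adjacent} if they differ by at most one in each coordinate. A block is \emph{inner} if the $21\times21\times21$ array centered at it lies in $\Lambda_n$. A block is \emph{empty} if $\gamma$ misses it, and \emph{crowded} if each of its points is within $\ell^1$-distance $R_0$ of $\gamma$. An inner block is \emph{bad} if it is empty or crowded.

A set of blocks is \emph{thick} if each of its $*$-components has at least $\log^2n$ blocks. There are at most $C_0^A$ thick sets of size $A$, for an absolute constant $C_0$. To see this, specify the sizes and shapes of the components, and the position of each of the at most $A/\log^2n$ components.

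\begin{lemma}\label{l:bad}
For every $\theta>0$, the following holds for all large $L$ and all $t\ge1$. With probability at most $2^{-t}$, the event $\mathcal G$ occurs and some thick set $J$ with $|J|\ge t$ contains $\theta|J|$ or more bad blocks.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. We prove two estimates for a fixed set $\mathcal E$ of inner blocks and large $L$.

First, the probability that $\mathcal G$ occurs and all blocks of $\mathcal E$ are crowded is at most $\delta^{|\mathcal E|}$. Fix $R$ as in Lemma~\ref{l:one} for $h=R_0$. In each block of $\mathcal E$, place $\Omega(L^3)$ well separated translates of $O_R$. On $\mathcal G$, the polygon has an edge outside all of them, and this property is invariant under rewiring. Assume this property, choose one octahedron, and condition on all edges that rewiring in it cannot change. Only a bounded number of polygons remain, and their weights are comparable. By Lemma~\ref{l:one}, one of them avoids the central copy of $O_{R_0}$. So this copy is avoided with conditional probability at least some $p>0$ independent of $L$. The probability in question is therefore at most $(1-p)^{\Omega(L^3)|\mathcal E|}$.

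Second, the same bound $\delta^{|\mathcal E|}$ holds for the probability that $\mathcal G$ occurs and $\mathcal E$ is a union of components of the set of empty inner blocks. On $\mathcal G$, some inner block is nonempty. So each component of $\mathcal E$ has an adjacent inner block outside $\mathcal E$, and all such blocks are nonempty. Fix one, the \emph{anchor} of the component. Sort the components by the direction of this adjacency and by the position of the anchor modulo $3$. We obtain a union $\mathcal E'$ of components with $|\mathcal E'|\ge|\mathcal E|/162$ whose anchors are distinct and not $*$-adjacent.

Put a polygon from Lemma~\ref{l:fill} in each block of $\mathcal E'$. Within each component, join these polygons along a fixed spanning tree. Push the port facing the anchor into the anchor, across a strip of $O(L)$ unit squares, until it first comes within distance $10$ of $\gamma$. Take an octahedron of a fixed large radius around this place, and apply Lemma~\ref{l:one} to all polygons meeting its interior. These octahedra are disjoint and lie in $\Lambda_n$, so the result is a single polygon in $\Lambda_n$.

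Its weight is at least $e^{-O(L)|\mathcal E'|}$ times the product of the weights of $\gamma$ and the fillings. We can recover $\gamma$ and the fillings from it if we know the strips and the former contents of the octahedra. For these there are $e^{O(L)|\mathcal E'|}$ possibilities. So the probability is at most $e^{(O(L)-aL^3)|\mathcal E'|}$, as claimed.

Now let $J$ be as in the statement. At least a fraction $\theta/2$ of it consists of crowded inner blocks, or of empty inner blocks. In the second case, add to $J$ all components of empty inner blocks that meet it. The set remains thick, and the fraction does not decrease. Summing over the thick set and its subset $\mathcal E$, we get the bound $2\sum_{A\ge t}(2C_0\delta^{\theta/2})^A$. This is at most $2^{-t}$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cut}]
Put $c_1=\beta^2/48$ and $c_2=c_1/(c_1+70)$. Fix $L>8g$ as in Lemma~\ref{l:bad} for $\theta=c_2/2$. Discarding an event of probability $e^{-\Omega(n^2)}$, we assume that each thick set of at least $c_1m^2$ blocks has less than a fraction $\theta$ of bad blocks. Suppose that a coloring violates the lemma, where $\varepsilon$ will be chosen last.

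\emph{Removing small clusters.} A \emph{cluster} of a color is a $*$-component of the set of blocks containing this color. If a cluster has $\ell^\infty$-diameter less than $2\log^2n$ in the array, switch all vertices of its color in it. The coloring stays admissible and the number of mixed edges decreases. So this can be repeated at most $\varepsilon n^2$ times, and it changes $o(n^3)$ vertices altogether. We may thus assume that no such cluster exists and that each color occurs in at least $\beta m^3/4$ inner blocks.

\emph{The interface.} Let $I$ consist of the empty blocks and of the blocks whose $3\times3\times3$ neighborhood contains both colors. Let $J$ be the union of the $*$-components of $I$ with at least $\log^2n$ blocks. We claim that every path of adjacent blocks from a red cluster $P$ to a blue cluster $P'$ meets $J$.

Such a path certainly meets $I$. Let $D\subseteq I$ be a minimal set meeting all of these paths. It is $*$-connected, by the following argument of Tim\'ar~\cite{tim}. Add to the adjacency graph a vertex $z$ joined to $P$ and a vertex $z'$ joined to $P'$. As $P$ and $P'$ are $*$-connected, the cycle space is generated by cycles whose blocks are pairwise $*$-adjacent. Suppose that $D$ splits into nonempty parts $D_1,D_2$ with no $*$-adjacency between them. Count the edges between $D_1$ and the component of $z$ in the complement of $D$. Each generating cycle has an even number of them. By minimality, there are two paths from $z$ to $z'$, one avoiding $D_2$ and one avoiding $D_1$. The first has an odd number of these edges and the second has none, a contradiction.

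If $|D|<\log^2n$, then $D$ lies in a box of side less than $\log^2n$. The complement of this box is connected and meets both $P$ and $P'$, which is impossible. So $D\subseteq J$, and the claim follows.

By the claim, both endpoints of every mixed edge lie in blocks of $J$. Next, join each inner block containing red to each inner block containing blue by changing the three coordinates in turn. Each block lies on at most $3m^4$ of these paths. Hence $J$ has at least $c_1m^2$ inner blocks. At most $70m^2$ blocks are not inner. So, writing $A=|J|$, at least $c_2A/2$ blocks of $J$ are inner and not bad.

\emph{Many places for a clasp.} Discard those of these blocks whose $21\times21\times21$ neighborhood meets a mixed edge. For small $\varepsilon$, we can select $t=\lceil c_3A\rceil$ of the remaining ones with disjoint neighborhoods, where $c_3>0$ depends only on $\beta$. Each selected block contains a point $u$ at distance more than $R_0$ from $\gamma$, and both colors occur within distance $6L$ of $u$. Let $R-1$ be the larger of the distances from $u$ to the two colors. Then Lemma~\ref{l:two} applies to $u+O_R$.

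Let $\mathcal M$ be the set of mixed edges, directed from red to blue. A polygon together with $\mathcal M$ determines the coloring. Let $\mathcal A(\mathcal M,t)$ be the event that $\mathcal M$ defines an admissible coloring of $\gamma$ for which Lemma~\ref{l:two} applies to $t$ disjoint octahedra in $\Lambda_n$ of radii at most $7L$. We have shown that this event occurs.

\emph{A fixed set of mixed edges.} Fix $\mathcal M$ and $t$. For each polygon in $\mathcal A(\mathcal M,t)$, fix $t$ such octahedra, and apply Lemma~\ref{l:two} in any $j$ of them. The coloring of the result is still determined by $\mathcal M$. Every clasp whose core has two colors meets one of the rewired octahedra, so there are $O_L(j)$ such clasps. The $j$ inserted clasps are among them. Thus a given result comes from at most $e^{O_L(j)}$ choices of the octahedra and their former contents. The weight changes by a factor of at most $e^{O_L(j)}$. Hence, for some $C=C(L)\ge1$,
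\[
\binom tj\Pr[\mathcal A(\mathcal M,t)]\le C^j.
\]
Taking $j=\lfloor t/(2C)\rfloor$ gives $\Pr[\mathcal A(\mathcal M,t)]\le2^{-j}\le e^{-c_4A}$, where $c_4>0$ does not depend on $\varepsilon$.

\emph{Counting the sets of mixed edges.} Group the blocks into \emph{superblocks} of $\ell^3$ blocks each, for a large constant $\ell$. A $*$-connected set of $s\ge\ell$ blocks can be traversed in $2s$ steps, so it meets at most $24s/\ell$ superblocks. Thus $J$ is covered by at most $24A/\ell$ superblocks, forming at most $A/\log^2n$ $*$-components. There are $e^{O(A/\ell+A/\log n)}$ such covers. Each contains $O(L^3\ell^2A)$ directed edges, and $\mathcal M$ consists of at most $\varepsilon n^2\le\varepsilon L^2A/c_1$ of them.

Choose $\ell$ large and then $\varepsilon$ small. For each $A$, at most $e^{c_4A/2}$ sets $\mathcal M$ are then possible. The total probability is at most $\sum_{A\ge c_1m^2}e^{-c_4A/2}=e^{-\Omega(n^2)}$. Decreasing $\varepsilon$ once more proves the lemma.
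\end{proof}

\subsection{Narrow diagrams give cheap cuts}

This subsection is deterministic. Let $K$ be a polygon with clasps $1,\dots,q$, and let $B_i,B'_i$ be the two balls of clasp $i$. The \emph{cost} of a red and blue coloring of the clasps is the number of color changes in the cyclic sequence of the $2q$ visits of $K$ to the balls $B_i$. A set $Z$ of clasps is \emph{inseparable} if every coloring of cost at most $2$ is constant on $Z$.

\begin{lemma}\label{l:top}
Let $Z$ be inseparable, and let the knot type of $K$ have a diagram of tree-width $w$. Put $k=4(w+1)$. Then there is a coloring of cost at most $54k$ in which each color occurs at least $|Z|/3-19k$ times on $Z$.
\end{lemma}

\begin{proof}
We may assume $|Z|>3k$. Let $X$ be the exterior of $K$ in $S^3$, which is irreducible. By a \emph{ball} we mean one of the $B_i$ or $B'_i$. Let $\Sigma$ be the union of the four-holed spheres in which their boundaries meet $X$.

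The surface $\Sigma$ is incompressible. By (T1), a compressing disk with interior disjoint from $\Sigma$ would lie outside all balls. It would separate the two arcs of $K$ outside the ball that it touches. But $K$ visits $B_i$ and $B'_i$ alternately, so the other ball of the same clasp meets both arcs.

\emph{Measuring a region.} We use homology with coefficients in $\F_3$, twisted so that a loop acts by $-1$ exactly when it links $K$ an odd number of times. An annulus or a torus with nontrivial twisting has zero homology. Let $H_i\subset B_i$ be the copy of the trefoil exterior. By (T3) and the Mayer--Vietoris sequence,
\[
H_1(X)=H_1(H_i)\oplus H_1(X\setminus\operatorname{int}H_i).
\]
Here $H_1(H_i)\cong\F_3$, because the Alexander module of the trefoil is $\Z[t^{\pm1}]/(t^2-t+1)$ and we evaluate it at $t=-1$. The projections to these summands define a surjection $\phi\colon H_1(X)\to\F_3^Z$. For a region $U\subseteq S^3$, let its \emph{rank} be the dimension of the image of $H_1(U\cap X)$ under $\phi$. The rank is invariant under isotopy in $X$. It is at most the number of $i\in Z$ such that $U$ meets $B_i$.

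\emph{The initial surface.} Draw the diagram on a sphere $S^2$, and identify a part of $S^3$ with $S^2\times[-1,1]$ so that $K$ lies in its interior and projects to the diagram. For an edge $e$ of the diagram, let $m_e$ be its Wirtinger generator, based above $S^2\times\{1\}$. The differences $m_e-m_f$ span $H_1(X)$. So there is a set $Y$ of $|Z|+1$ edges such that the points $\phi(m_e-m_{e_0})$, $e\in Y$, are affinely independent, where $e_0$ is any fixed edge.

Assign each edge of $Y$ to one of its endpoints. By the separator property of tree-width~\cite{rs}, we can remove at most $w+1$ crossings and split the rest into two classes with no edge between them, each carrying at most $2|Y|/3$ assigned edges. Put the removed crossings in the second class. Now at most $k$ edges join the two classes, and each class carries at least $|Y|/3-k>0$ edges of $Y$.

Let $P\subset S^2$ be a regular neighborhood of the subgraph induced by the first class, together with the complementary disks that miss the diagram. Every circle of $\partial P$ meets the diagram. So $P$ and its complement have at most $k$ components each. Color $P\times[-1,1]$ red and the rest of $S^3$ blue. If $e,f\in Y$ are assigned to the same component of $P$, then $m_e-m_f$ is represented by a loop in the red region. The same holds for the complement of $P$ and the blue region. Thus both regions have rank at least $|Z|/3-2k$.

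Let $F$ be the surface between the colors. All its components meet $K$, and $\chi(F\cap X)\ge-3k$.

\emph{Simplifying the surface.} Suppose that a sphere component of $F$ has a side of rank zero. We can \emph{erase} it by exchanging the colors on that side. This lowers neither rank, because each component of a colored region lies on one side of the sphere. Now perform the first applicable operation from the following list for as long as possible.
\begin{enumerate}
\item If $F\cap X$ is compressible in $X$, compress it, by changing the color of a thickened disk. Erase any resulting sphere disjoint from $K$. One region loses a $1$-handle and the other grows, so each rank drops by at most one.
\item If a curve of $F\cap\Sigma$ bounds a disk in $F\cap X$ or in $\Sigma$, reduce the number of curves by an isotopy. This is possible since both surfaces are incompressible and $X$ is irreducible.
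\item If a curve of $F\cap\Sigma$ bounds, on the boundary of a ball, a disk meeting $K$ once, compress $F$ along an innermost such disk. This removes a curve and preserves $\chi(F\cap X)$. Inside $X$, one region loses a thickened annulus with nontrivial twisting, so neither rank drops.
\item If the part of $F\cap X$ in a ball has an annulus component with both boundary curves on $\Sigma$, then by (T2) it is parallel to an annulus in the boundary of the tangle exterior. That annulus lies in $\Sigma$, for otherwise operation 3 would apply. Push the region between the two annuli, with its contents, across $\Sigma$. This reduces the number of curves.
\end{enumerate}
After each operation, every component of $F\cap X$ has $\chi\le0$. Operation 1 raises $\chi$ by two unless it is applied to a torus component of $F\cap X$, which then disappears. So it is applied to other components at most $3k/2$ times. Only these applications create tori, at most two each. Hence operation 1 occurs at most $5k$ times, and the process terminates. Both ranks are now at least $|Z|/3-7k$.

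Consider a sphere component of $F$ that meets $K$ twice. A curve of $F\cap\Sigma$ on it would separate the two punctures and so link $K$ once. But each remaining curve separates the four punctures of a ball into two pairs, and so links $K$ evenly. Thus the sphere misses $\Sigma$. If it lies outside all balls, its sides define a coloring of cost at most $2$. One side then contains no $B_i$ with $i\in Z$, and has rank zero. If it lies inside a ball, then by (T2) one side meets $X$ in a thickened meridional annulus, and again has rank zero. Erase all such spheres.

\emph{The coloring.} Apart from at most $3k$ tori, every component of $F\cap X$ now has negative Euler characteristic. Therefore $F$ meets $K$ at most $6k$ times. Cut $F\cap X$ along $\Sigma$. No piece is a disk, so at most $3k$ pieces have negative Euler characteristic. Any ball that meets $F$ contains such a piece, a torus, or a point of $F\cap K$. So at most $12k$ balls meet $F$.

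Give clasp $i$ the color of the region containing $B_i$, and an arbitrary color if $B_i$ meets $F$. The cost is at most $6k+4\cdot12k=54k$. By the bound on the ranks, each region contains at least $|Z|/3-7k-12k$ balls $B_i$ with $i\in Z$.
\end{proof}

\subsection{Tree-width and prime factors}

Assume that $\mathcal G$ occurs and that the conclusion of Lemma~\ref{l:cut} holds with $\beta=\rho/5$. This has probability $1-e^{-\Omega(n^2)}$. Put $s=\lfloor\varepsilon n^2\rfloor$.

Let $G$ be obtained from $\gamma$ by collapsing each clasp core to one vertex. It is connected, the clasps have degree $4$, and the other vertices have degree $2$. For $U\subseteq V(G)$, let $d(U)$ be the number of edges leaving $U$. Call $U$ \emph{light} if it represents fewer than $\beta n^3$ vertices of $\gamma$. By Lemma~\ref{l:cut}, if $d(U)\le s$, then $U$ or its complement is light. No four light sets cover $V(G)$. Every coloring of the clasps extends to a cut of $G$ whose size is the cost of the coloring.

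\subparagraph{An inseparable set.}
Choose an inclusion-minimal set $U$ with $d(U)\le s$ whose complement is light. Such a set exists, since $V(G)$ has both properties. By minimality,
\begin{equation}\label{e:min}
\text{every proper subset $U'$ of $U$ with $d(U')\le s$ is light.}
\end{equation}
Removing one vertex from $U$ shows that $d(U)>s-4$. Let $Z$ be the set of vertices of $U$ with a neighbor outside $U$. Then $|Z|\ge(s-4)/4$.

We claim that no light set $Y$ with $d(Y)\le2$ meets $Z$. Suppose that one does. If $Y\subseteq U$, then one of the at most two edges leaving $Y$ also leaves $U$, so $d(U\setminus Y)\le d(U)$. Otherwise $d(Y\setminus U)\ge2$, because $G$ is connected and all degrees are even. The same bound then follows from
\[
d(U\setminus Y)+d(Y\setminus U)\le d(U)+d(Y).
\]
As $U\setminus Y$ is not light, this contradicts~\eqref{e:min}.

Applying the claim to single vertices shows that $Z$ consists of clasps. Applying it to the light side of any cut of size at most $2$ shows that $Z$ is inseparable.

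\subparagraph{Tree-width.}
Consider a diagram of tree-width $w$, put $k=4(w+1)$, and suppose that $|Z|/3>73k$. Lemma~\ref{l:top} gives $W\subseteq V(G)$ with $d(W)\le54k$ such that both $Z\cap W$ and $Z\setminus W$ have more than $54k$ elements. Then
\[
d(U\cap W)\le d(U)-|Z\setminus W|+d(W)\le s,
\]
and likewise $d(U\setminus W)\le s$. By~\eqref{e:min} both sets are light. Together with the complement of $U$ they cover $V(G)$, a contradiction. Hence $w+1\ge|Z|/876=\Omega(n^2)$, which proves (ii).

\subparagraph{Crossing numbers.}
A planar graph with $v$ vertices has tree-width $O(\sqrt v)$, by the planar separator theorem~\cite{lt}. This gives the lower bound in (iii). In a generic projection, each of the at most $n^3$ edges of $\gamma$ crosses $O(n)$ others, which gives the upper bound.

Finally, take a minimal diagram of each prime factor of $\gamma$. Delete one oriented edge $a_jb_j$ from the $j$th diagram, and connect $a_j$ to $b_{j+1}$ cyclically. This gives a diagram of $\gamma$. Its graph is a subgraph of the graph obtained by gluing the diagrams to a cycle along the edges $a_jb_j$. So its tree-width is at most the maximum of $2$ and the tree-widths of the diagrams of the factors. By (ii), one of these minimal diagrams has tree-width $\Omega(n^2)$, and therefore $\Omega(n^4)$ crossings. This proves (iv) and completes the proof of Theorem~\ref{t:main}.

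\end{document}
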